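\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{claimproof}
{\begin{proof}[Proof of Claim \theclaim]\renewcommand{\qedsymbol}{$\dashv$}}
{\end{proof}}

\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcleq}{\operatorname{dcl}^{\mathrm{eq}}}
\newcommand{\acleq}{\operatorname{acl}^{\mathrm{eq}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
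\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\alg}{\mathrm{alg}}

\title{Finite imaginaries and internality in additive covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loesch proved that an additive cover of the complex field which eliminates
finite imaginaries, and is not almost internal to the field, fails to preserve
internality on quotients and lacks the Canonical Base Property. We give a short
proof based on automorphisms and partial derivatives. It also shows that such a
cover does not preserve internality on intersections, as Loesch expected. His
corresponding result for the example of Hrushovski, Palac\'in and Pillay follows
from the same argument.
\end{abstract}

\maketitle

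\section{Introduction}

Internality measures how far a type is from being coordinatized by a given
family of minimal types. In a stable theory of finite rank, let $\p$ be the
family of minimal types which are not locally modular. The theory has the
\emph{Canonical Base Property} (CBP) if $\stp(\Cb(p)/a)$ is almost
$\p$-internal for every stationary type $p$ and every realization $a$ of $p$.
This notion is due to Moosa and Pillay \cite{MP08}, following work of Pillay and
Ziegler \cite{PZ03} on differential and difference fields.

Chatzidakis \cite{zC12} derived two consequences of the CBP, which Loesch
\cite{mL20} studied in their own right. A theory \emph{preserves internality on
quotients} if, for all imaginary tuples $a_1,a_2,b$ such that $\stp(b/a_1)$ and
$\stp(b/a_2)$ are almost $\p$-internal, the type
\[\tp\big(b/\acleq(a_1)\cap\acleq(a_2)\big)\]
is almost $\p$-internal as well. It \emph{preserves internality on
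intersections} if this holds in the special case $a_2=b$.

The first theory of finite rank without the CBP was found by Hrushovski,
Palac\'in and Pillay \cite{HPP13}. Loesch presented it as an \emph{additive
cover} $\M_1$ of the complex field, with a field sort $P$ and a sort $S$ fibered
over $P$ (see Section \ref{S:covers}). He then showed that, in any additive
cover where $S$ is not almost $P$-internal, elimination of finite imaginaries
rules out preservation of internality on quotients, and with it the CBP
\cite[Theorem C and Theorem 6.7]{mL20}. We give a simpler proof of this theorem,
with a stronger conclusion.

\begin{theoremA}\textup{(Theorem \ref{T:main})}
Let $\M$ be an additive cover in which $S$ is not almost $P$-internal. If $\M$
eliminates finite imaginaries, then it preserves internality neither on
quotients nor on intersections, and it does not have the CBP.
\end{theoremA}

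The assertion on intersections is put forward as an expectation after
\cite[Theorem 6.7]{mL20}, and we know of no earlier proof. For $\M_1$ it is
\cite[Theorem D]{mL20}, where it is proved by a separate computation with an
$8\times 8$ determinant. Here it needs no separate argument.

\begin{theoremB}\textup{(Corollary \ref{C:M1})}
The additive cover $\M_1$ does not preserve internality on intersections.
\end{theoremB}

We know of two earlier proofs of the assertion on quotients, and both start from
the canonical parameter of a set of two independent generic elements. The one in
\cite{mL20} is a case analysis of a symmetric rational function in two
variables, using Martin's difference technique \cite{gM88}. The shorter one in
\cite[Corollary 3.4]{mL21} rests on Ziegler's lemma on stabilizers, on rank
computations for products of realizations of coset-free types, and on an
analysis of a subgroup of a cube. That proof applies to covers of arbitrary
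groups of rank one, which we do not treat. In both proofs, the failure of the
CBP is then deduced from Chatzidakis's theorem.

We use none of these tools. Our starting point is the set $\{a,\ominus a\}$,
consisting of a single element and its additive inverse. Its canonical parameter
yields a definable map which lifts an \emph{even} rational function of one
variable and is affine on the fibers, with an \emph{odd} slope. Parity excludes
all degenerate cases at once (Lemma \ref{L:lift}). With this map in hand, the
failure of the CBP is a direct calculation (Proposition \ref{P:CBP}), and the
required intersection of algebraic closures is computed by differentiating
(Proposition \ref{P:inter}).

Several ideas are borrowed. The use of additive maps to produce infinite orbits
and the configuration in Proposition \ref{P:CBP} come from \cite{HPP13}, with
our map in place of the product. Canonical parameters of affine subspaces of a
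product of fibers are the witnesses in \cite[Propositions 6.1 and 6.3]{mL20}.
Translating the graph of a non-linear map by a generic element, in particular
the graph of squaring, is the method of
\cite[Proposition 3.3 and Remark 4.2]{mL21}. What we add is the parity argument,
and a combination of two such translates with a generic coefficient, which takes
us from quotients to intersections.

\section{Additive covers and their automorphisms}\label{S:covers}

We use basic stability theory as in \cite{aP96}, but no result of \cite{mL20} or
\cite{mL21}. The following definition is the one in \cite[Section 3]{mL20}.

\begin{definition}
An \emph{additive cover} is a structure $\M$ with sorts $P=\C$ and
$S=\C\times\C$, whose basic relations are definable without parameters in the
field $\C$, and in which the field operations on $P$ and the maps
\[
\pi(\alpha,a')=\alpha,\qquad
\varepsilon\star(\alpha,a')=(\alpha,a'+\varepsilon),\qquad
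(\alpha,a')\oplus(\beta,b')=(\alpha+\beta,a'+b')
\]
are $\emptyset$-definable. We write $\ominus a$ for the inverse of $a$ in the
group $(S,\oplus)$. The cover \emph{eliminates finite imaginaries} if every
finite set of real tuples has a real canonical parameter.
\end{definition}

Being interpretable in $\C$, an additive cover is saturated and $\omega$-stable
of finite rank, and $P$ is strongly minimal. Every fiber of $\pi$ is in
definable bijection with $P$, so every minimal type is non-orthogonal to $P$.
Hence almost $\p$-internality is the same as almost $P$-internality.

Recall that $\stp(e/B)$ is $P$-internal, resp.\ almost $P$-internal, if $e$ is
definable, resp.\ algebraic, over $B,\bar c,P$ for some $\bar c$ independent
from $e$ over $B$. For an imaginary $e$, we may take $\bar c$ to be a finite
tuple from $S$. By extension, we may also take it independent over $B$ from $e$
together with any given finite tuple.

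There are two kinds of automorphisms of $\M$. First, every field automorphism
$\tau$ of $\C$ acts on $\M$ coordinatewise. Consequently, an element of $P$ which
is algebraic, resp.\ definable, in $\M$ over a real tuple is algebraic over,
resp.\ belongs to, the field generated by the coordinates of that tuple.
Secondly, an automorphism fixing $P$ pointwise respects $\pi$, $\star$ and
$\oplus$, so it acts on $S$ as
\[\sigma_F\colon a\mapsto F(\pi(a))\star a\]
for an additive map $F\colon\C\to\C$. Let $\Gamma$ be the additive group of the
maps $F$ arising in this way. We have
\[\sigma_F\sigma_G=\sigma_{F+G}\quad\text{and}\quad
\tau\sigma_F\tau^{-1}=\sigma_{\tau F\tau^{-1}}.\]
Since any automorphism of $\M$ restricts to a field automorphism of $P$, it is of
the form $\sigma_F\tau$.

We need the usual consequence of saturation and of the stable embeddedness
of~$P$.

\begin{fact}\label{F:galois}\textup{(\cite[Appendix, Lemma 1]{CH99})}
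Let $\bar c$ be a finite tuple. An imaginary fixed by every automorphism of $\M$
which fixes $\bar c$ and $P$ pointwise belongs to $\dcleq(\bar c,P)$.
\end{fact}

\begin{lemma}\label{L:move}
Suppose that $S$ is not almost $P$-internal. If $\alpha\in P$ is transcendental
over a finite tuple $\bar\gamma$ from $P$, then some $F\in\Gamma$ vanishes on
$\bar\gamma$ but not on $\alpha$.
\end{lemma}
\begin{proof}
Otherwise, conjugating by field automorphisms over $\bar\gamma$, we see that
every $F\in\Gamma$ vanishing on $\bar\gamma$ vanishes on all elements
transcendental over $\bar\gamma$. These generate $(\C,+)$, so $F=0$. Choose
$\bar c$ in $S$ with $\pi(\bar c)=\bar\gamma$. Then only the identity fixes
$\bar c$ and $P$ pointwise, so $S\subseteq\dcl(\bar c,P)$ by Fact
\ref{F:galois}, a contradiction.
\end{proof}

\section{Finite imaginaries in additive covers}\label{S:imag}

Elimination of finite imaginaries will only be used to obtain a map of the
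following kind.

\begin{definition}\label{D:lift}
A \emph{curved lift} is a $\emptyset$-definable partial map $f\colon S\to S$ for
which there are $r,s\in\Q(X)$, with both the derivative $r'$ and $s$
non-constant, such that
\begin{equation}\label{E:lift}
\pi(f(u))=r(\pi(u))\quad\text{and}\quad
f(\varepsilon\star u)=\big(s(\pi(u))\,\varepsilon\big)\star f(u)
\end{equation}
for all $\varepsilon\in P$ and all $u\in S$ with $\pi(u)$ transcendental.
\end{definition}

A $\emptyset$-definable map commutes with every $\sigma_F$. Thus \eqref{E:lift}
alone implies
\begin{equation}\label{E:chain}
F(r(\alpha))=s(\alpha)F(\alpha)\quad\text{for all $F\in\Gamma$ and all
transcendental $\alpha$.}
\end{equation}

\begin{example}\label{Ex:M1}
The cover $\M_1$ has one further operation,
\[(\alpha,a')\otimes(\beta,b')=(\alpha\beta,\alpha b'+\beta a').\]
The map $f(u)=u\otimes u$ is a curved lift, with $r=X^2$ and $s=2X$. By the
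Leibniz rule, $\Gamma$ contains every derivation of $\C$. Given a finite tuple
$\bar c$ from $S$ and $a\in S$ with $\pi(a)$ transcendental over $\pi(\bar c)$,
there is a derivation $F$ vanishing on $\pi(\bar c)$ but not on $\pi(a)$. The
elements $\sigma_{nF}(a)$ for $n\in\mathbb Z$ are distinct, so
$a\notin\acl(\bar c,P)$. Hence $S$ is not almost $P$-internal, as observed in
\cite{HPP13}.
\end{example}

\begin{lemma}\label{L:lift}
Suppose that $S$ is not almost $P$-internal, and let $a=(\alpha,0)$ with $\alpha$
transcendental. If the set $\{a,\ominus a\}$ has a real canonical parameter,
then $\M$ has a curved lift.
\end{lemma}
\begin{proof}
Let $\bar e$ be this canonical parameter. By Lemma \ref{L:move}, there is
$F\in\Gamma$ with $F(\alpha)\neq0$ such that $\sigma_F$ fixes those coordinates
of $\bar e$ in $S$ whose projection is algebraic over $\Q$. Since $\sigma_F$ does
not permute $\{a,\ominus a\}$, it moves some coordinate $e$ of $\bar e$. Then $e$
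lies in $S$, its projection is transcendental, and $F(\pi(e))\neq0$.

As $e\in\dcl(a)$, we can write $e=f(a)$ for a $\emptyset$-definable partial map
$f$, and $\pi(e)=r(\alpha)$ for a non-constant $r\in\Q(X)$. A field automorphism
sending $\alpha$ to $-\alpha$ permutes $\{a,\ominus a\}$ and so fixes $e$. Hence
$r$ is even. Its derivative is odd and non-zero, and therefore non-constant.

Put $\eta=F(r(\alpha))/F(\alpha)\neq0$ and consider the definable set
\[H=\{\varepsilon\in P\mid f(\varepsilon\star a)=(\eta\varepsilon)\star e\}.\]
It contains $0$, and applying $\sigma_F^{\pm1}$ to the defining equation shows
that $H+F(\alpha)=H$. By strong minimality, $H$ or its complement is finite. No
non-empty finite set is invariant under a non-zero translation, so $H=P$. Taking
$\varepsilon=1$ gives $\eta\in\dcl(a)$, that is, $\eta=s(\alpha)$ for a non-zero
$s\in\Q(X)$. Thus \eqref{E:lift} holds for $u=a$, and hence on the whole fiber of
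$a$. Field automorphisms carry it to every fiber over a transcendental element.

Finally, apply \eqref{E:chain} to $\alpha$ and to $-\alpha$:
\[s(\alpha)F(\alpha)=F(r(\alpha))=F(r(-\alpha))=-s(-\alpha)F(\alpha).\]
So $s$ is odd and non-zero, and therefore non-constant.
\end{proof}

\section{Failure of the CBP in additive covers}\label{S:CBP}

The next proposition also follows from Proposition \ref{P:inter} and
Chatzidakis's theorem that the CBP implies preservation of internality on
quotients \cite[Proposition 2.2 and Lemma 2.3]{zC12}. We prove it directly so as
not to depend on that theorem.

\begin{proposition}\label{P:CBP}
If $S$ is not almost $P$-internal and $\M$ has a curved lift $f$, then $\M$ does
not have the CBP.
\end{proposition}
\begin{proof}
Choose $a,b,c\in S$ whose six coordinates are algebraically independent, and set
$d=c\oplus f(a\oplus b)$. The coordinates of $a,b,d$ generate the same field, so
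they are algebraically independent too. Let $\beta=\pi(b)$ and $\delta=\pi(d)$.
Then $\beta\notin\acl(a,c)$ and $\pi(a)\notin\acl(b,d)$. Let $p$ be the global
non-forking extension of $\stp(a,c/b,d)$, and let the imaginary $k$ be its
canonical base.

Under the CBP, we have $k\in\acleq(\bar h,a,c,P)$ for a finite tuple $\bar h$
from $S$ independent from $b$ over $a,c$. As $\beta\notin\acl(\bar h,a,c)$, Lemma
\ref{L:move} gives $F\in\Gamma$ such that $\sigma_F$ fixes $\bar h,a,c$ and
$F(\beta)\neq0$. After replacing $F$ by a positive multiple, we may assume that
$\sigma_F$ fixes $k$, and hence $p$. So a realization $(a_1,c_1)$ of the
restriction of $p$ to $b,d,F(\beta),F(\delta)$ satisfies both
\[d=c_1\oplus f(a_1\oplus b)\quad\text{and}\quad
F(\delta)\star d=c_1\oplus f\big(a_1\oplus(F(\beta)\star b)\big).\]
Moreover, $\pi(a_1)$ is transcendental over $\beta,F(\beta),F(\delta)$. Comparing
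the two equations by means of \eqref{E:lift}, we get
\[s(\pi(a_1)+\beta)=F(\delta)/F(\beta),\]
which is impossible since $s$ is non-constant.
\end{proof}

\section{Failure of preservation of internality in additive covers}
\label{S:inter}

\begin{proposition}\label{P:inter}
If $S$ is not almost $P$-internal and $\M$ has a curved lift, then $\M$ does not
preserve internality on intersections.
\end{proposition}
\begin{proof}
Let $r$ and $s$ be as in Definition \ref{D:lift}. Choose algebraically
independent elements $\alpha,\beta_1,\beta_2,\delta_1,\delta_2,\lambda$ of $P$,
and put
\[\gamma_j=\delta_j-r(\alpha+\beta_j)\quad(j=1,2),\qquad
\mu=s(\alpha+\beta_1)+\lambda\,s(\alpha+\beta_2).\]
Write $A=(\alpha,\gamma_1,\gamma_2,\lambda,\mu)$ and
$B=(\beta_1,\beta_2,\delta_1,\delta_2)$. The set
\[E=\big\{\big((\alpha,\varepsilon_0),(\gamma_1,\varepsilon_1),
(\gamma_2,\varepsilon_2)\big)\in S^3\ \big|\
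\mu\varepsilon_0+\varepsilon_1+\lambda\varepsilon_2=0\big\}\]
is definable in $\M$ over $(\alpha,0),(\gamma_1,0),(\gamma_2,0),\lambda,\mu$. Let
$e$ be its canonical parameter. For $F\in\Gamma$, the set $\sigma_F(E)$ is
obtained by replacing the right-hand side $0$ of the equation by
\[\ell(F)=\mu F(\alpha)+F(\gamma_1)+\lambda F(\gamma_2).\]

\begin{claim}\label{Cl:int}
The type $\stp(e/B)$ is $P$-internal.
\end{claim}
\begin{claimproof}
Take $\bar b$ in $S$ with $\pi(\bar b)=B$, independent from $e$ over $B$. If
$\sigma_F$ fixes $\bar b$, then $F$ vanishes on $B$, so \eqref{E:chain} gives
$F(\gamma_j)=-s(\alpha+\beta_j)F(\alpha)$. Thus $\ell(F)=0$ and $\sigma_F$ fixes
$e$. By Fact \ref{F:galois}, we have $e\in\dcleq(\bar b,P)$.
\end{claimproof}

\begin{claim}\label{Cl:nonint}
The type $\stp(e)$ is not almost $P$-internal.
\end{claim}
\begin{claimproof}
Otherwise $e\in\acleq(\bar c,P)$ for a finite tuple $\bar c$ from $S$ independent
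from $A$. Since $\gamma_1$ is transcendental over $\alpha,\gamma_2$, it is
transcendental over $\pi(\bar c),\alpha,\gamma_2$. Lemma \ref{L:move} gives
$F\in\Gamma$ vanishing on $\pi(\bar c),\alpha,\gamma_2$ with
$\ell(F)=F(\gamma_1)\neq0$. The automorphisms $\sigma_{nF}$ for $n\in\mathbb Z$
fix $\bar c$ and $P$ pointwise and send $e$ to pairwise distinct elements, a
contradiction.
\end{claimproof}

\begin{claim}\label{Cl:field}
We have $\Q(A)^{\alg}\cap\Q(B)^{\alg}=\Q^{\alg}$.
\end{claim}
\begin{claimproof}
Let $\theta$ belong to the intersection. On the field
$\Q(\alpha,B,\lambda)^{\alg}$, consider the derivations
\[D_j=\frac{\partial}{\partial\beta_j}
+r'(\alpha+\beta_j)\frac{\partial}{\partial\delta_j}\qquad(j=1,2).\]
Both vanish on $\alpha,\gamma_1,\gamma_2,\lambda$, while
$D_1\mu=s'(\alpha+\beta_1)$ and $D_2\mu=\lambda s'(\alpha+\beta_2)$. So the
derivation $(D_2\mu)D_1-(D_1\mu)D_2$ vanishes on $A$, and hence on $\theta$:
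\[\lambda\,s'(\alpha+\beta_2)\,D_1\theta=s'(\alpha+\beta_1)\,D_2\theta.\]
The partial derivatives of $\theta$ lie in $\Q(B)^{\alg}$, so every factor here
other than $\lambda$ is algebraic over $\alpha,B$. Since $\lambda$ is
transcendental over $\alpha,B$ and $s'\neq0$, we get $D_1\theta=D_2\theta=0$. As
$r'$ is non-constant, $r'(\alpha+\beta_j)$ is transcendental over $B$, and so
$D_j\theta=0$ forces
$\partial\theta/\partial\beta_j=\partial\theta/\partial\delta_j=0$. All four
partial derivatives of $\theta\in\Q(B)^{\alg}$ vanish, so $\theta\in\Q^{\alg}$.
\end{claimproof}

\begin{claim}\label{Cl:cap}
We have $\acleq(e)\cap\acleq(B)=\acleq(\emptyset)$.
\end{claim}
\begin{claimproof}
Let $u$ belong to the intersection. It is also an imaginary of the field $\C$,
which eliminates imaginaries. So there is a finite tuple $\bar\theta$ in $\C$
fixed by exactly the same field automorphisms as $u$. Field automorphisms fixing
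$A$ fix $e$, so $\bar\theta$ is algebraic over $\Q(A)$ as well as over $\Q(B)$.
By Claim \ref{Cl:field} it is algebraic over $\Q$, and $u$ has only finitely many
images $\tau(u)$ under field automorphisms. Each of these lies in $\acleq(P)$, so
it has only finitely many images under the maps $\sigma_F$. Every automorphism of
$\M$ has the form $\sigma_F\tau$, so the orbit of $u$ is finite.
\end{claimproof}

By Claims \ref{Cl:int}, \ref{Cl:nonint} and \ref{Cl:cap}, the type $\stp(e/B)$ is
$P$-internal, whereas the type $\tp(e/\acleq(e)\cap\acleq(B))$ is not almost
$P$-internal.
\end{proof}

Example \ref{Ex:M1} and Proposition \ref{P:inter} give Theorem B.

\begin{corollary}\label{C:M1}
The additive cover $\M_1$ does not preserve internality on intersections.\qed
\end{corollary}

\begin{theorem}\label{T:main}
Let $\M$ be an additive cover in which $S$ is not almost $P$-internal. If $\M$
eliminates finite imaginaries, then it preserves internality neither on
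quotients nor on intersections, and it does not have the CBP.
\end{theorem}
\begin{proof}
By Lemma \ref{L:lift}, the cover has a curved lift. The CBP fails by Proposition
\ref{P:CBP}, and preservation of internality on intersections fails by
Proposition \ref{P:inter}. The latter property is a special case of preservation
of internality on quotients, which therefore fails too.
\end{proof}

\end{document}
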